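\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{Singular curves in the tropical vertex}
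\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commutators in the tropical vertex group are governed by virtual counts of rational curves in blown-up toric surfaces. We prove that, outside the finite and affine cases, the curves counted exhibit every topological type of plane curve singularity, wherever the blown-up points are placed. The invariants therefore fail to be enumerative for general points, even in primitive classes, and the analogue of Chen's nodality theorem for K3 surfaces is false for log Calabi-Yau surfaces with nodal boundary. For a Looijenga pair without complete interior curves, either all $\AA^1$-curves are nonsingular or every type of branch occurs. The proof combines mutations, isogenies of tori, and interpolation by products of cyclotomic factors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

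\subsection{Polynomial curves}
Choose distinct numbers $c_1,\ldots,c_{\ell_1}\in\CC^*$ and distinct numbers $d_1,\ldots,d_{\ell_2}\in\CC^*$, where $\ell_1,\ell_2>0$. Consider pairs of polynomials $x,y\in\CC[z]$ for which
\[
x \ \text{ divides }\ \prod_{i=1}^{\ell_1}(y-c_i)
\qquad\text{and}\qquad
y \ \text{ divides }\ \prod_{j=1}^{\ell_2}(x-d_j).
\]
Such a pair traces out a plane curve which meets the coordinate axes only at the \emph{marked points} $(0,c_i)$ and $(d_j,0)$. Together with the two quotients, it defines a map from $\AA^1$ to the nonsingular affine surface
\begin{equation}\label{Udef}
U=\Big\{\,xx'=\prod_i(y-c_i),\ \ yy'=\prod_j(x-d_j)\,\Big\}\subseteq\AA^4 .
\end{equation}

An \emph{$\AA^1$-curve} in a surface is a closed irreducible curve with normalization $\AA^1$. The logarithmic form
\[
\omega=\frac{dx}{x}\wedge\frac{dy}{y}
\]
is regular and nowhere zero on $U$, and it prevents $\AA^1$-curves from moving. They are the counterparts for $U$ of the rational curves on a K3 surface.

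\subsection{Virtual counts}\label{virtual}
Gross, Pandharipande and Siebert \cite{GPS} count these curves as follows. Let $\bP=(\bP_1,\bP_2)$ be a pair of ordered partitions of lengths $\ell_1$ and $\ell_2$, with zero parts allowed. Write their sizes as
\[
|\bP_1|=ak,\qquad |\bP_2|=bk
\]
with $a,b,k>0$ and $\gcd(a,b)=1$. Start with the toric surface with rays\footnote{Our fan is the negative of the fan in \cite{GPS}.} $(1,0)$, $(0,1)$, $(-a,-b)$, remove the torus fixed points, and blow up the marked points. The result is a surface $X^o$ containing $U$. Let $D_\out\subseteq X^o$ be the divisor of the third ray.

Let $\Mbar[\bP]$ be the moduli space of genus $0$ stable maps to $X^o$ relative to $D_\out$ which have a single contact point, of order $k$, and whose intersection numbers with the exceptional curves are the parts of $\bP$. It is proper of virtual dimension $0$. The degree
\[
N[\bP]\in\QQ
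\]
of its virtual class does not depend on the marked points. By Theorem 5.4 of \cite{GPS}, the numbers $N[\bP]$ can be read off from the ordered factorization of a commutator in the tropical vertex group.

What do the curves look like, and does $N[\bP]$ count them? For $\ell_1=\ell_2=3$, $a=b=1$ and $k\le3$, the invariants are found in \cite{GPS} to be actual numbers of curves once multiple covers are removed. If $k=1$, there are no multiple covers and no reducible curves. Any singularity worse than a node imposes at least one condition on a rigid curve, so a dimension count predicts that all the curves are nodal when the marked points are general.

\subsection{Singularities}
The prediction is false. Let $\Qab$ be the field generated by all roots of unity. A reduced germ of plane curve is \emph{abelian} if, in suitable analytic coordinates, its branches have injective parameterizations
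\begin{equation}\label{germ}
z\longmapsto\big(z^{e_i},\phi_i(z)\big),\qquad \phi_i\in z\,\Qab[z].
\end{equation}
Every topological type of reduced germ has an abelian representative, see Lemma \ref{toptype}.

\begin{theorem}\label{main}
Let the marked points be arbitrary.
\begin{enumerate}
\item[(i)] If $\ell_1\ell_2\le4$, every $\AA^1$-curve in $U$ is nonsingular.
\item[(ii)] If $\ell_1\ell_2\ge5$, let $\Gamma$ be any singular abelian germ. For some $\bP$, there is a map in $\Mbar[\bP]$ whose image has a singularity analytically isomorphic to $\Gamma$ at a point of $U$.
\item[(iii)] If $\Gamma$ is irreducible, then $\bP$ in \emph{(ii)} can be chosen independently of the marked points and with $k=1$. The map is then the normalization of its image, and is an immersion outside one point.
\end{enumerate}
\end{theorem}

Five marked points, two on one axis and three on the other, thus suffice to produce all singularities. The consequence for the invariants is the following.

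\begin{theorem}\label{enum}
If $\ell_1\ell_2\le4$, every invariant $N[\bP]$ with $k=1$ is the number of $\AA^1$-curves in its class. If $\ell_1\ell_2\ge5$, then for every $n$ there is a pair $\bP$ with $k=1$ such that, for all positions of the marked points, $N[\bP]$ exceeds the number of curves by at least $n$.
\end{theorem}

An explicit cuspidal curve is written down in Example \ref{explicit}. The inequality $\ell_1\ell_2\ge5$ also marks the appearance of a dense cone of rays in the scattering diagram, see \cite{GP,GL}.

The known results for related geometries point the other way. Chen \cite{Ch} proved that all rational curves in the primitive class of a general K3 surface are nodal, so the Yau-Zaslow formula counts curves. G\"ottsche and Pandharipande \cite{GoP} proved enumerativity for large families of genus $0$ invariants of general blow-ups of $\PP^2$. On general polarized abelian surfaces, Knutsen and Lelli-Chiesa \cite{KL} found genus $2$ curves with ordinary points of multiplicity $3$, $4$ and $6$, and showed that no other singularities beyond nodes occur.

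\subsection{Looijenga pairs}
A \emph{Looijenga pair} is a nonsingular projective rational surface $Y$ together with a singular nodal anticanonical curve $D$. The surface \eqref{Udef} is the interior $Y\setminus D$ of such a pair. We assume the interior contains no complete curve. The assumption holds whenever the interior is affine. By the surjectivity of the period map \cite{GHK2}, it also holds for the very general pair of each deformation type.

\begin{theorem}\label{dichotomy}
Let $(Y,D)$ be a Looijenga pair whose interior contains no complete curve. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] Every $\AA^1$-curve in $Y\setminus D$ is nonsingular.
\item[(ii)] Every irreducible abelian germ is isomorphic to a branch of an $\AA^1$-curve in $Y\setminus D$.
\end{enumerate}
\end{theorem}

The pairs satisfying (i) are listed in Proposition \ref{tame}. Their interiors either carry a nonconstant invertible function or have Euler characteristic at most $6$. The plane with a nodal cubic satisfies (ii).

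Two questions are not settled here. First, our construction needs the nodes of $D$. For a general del Pezzo surface with a nonsingular anticanonical curve, nodality at primitive contact points is expected in \cite{CGKT1,CGKT2}. We neither prove nor disprove that expectation, and we obtain nothing about imprimitive classes on K3 surfaces. Second, Theorem \ref{main} realizes reducible germs on reducible curves. We do not know whether all of them occur on irreducible curves.

\subsection{Plan of the paper}
Section \ref{seeds} describes the surfaces by seeds and recalls two operations on them, mutation and isogeny. In Section \ref{rigid}, we show that for $\ell_1\ell_2\ge5$ the surface $U$ contains a sequence of open subsets $W_m$ which have no moduli. Each $W_m$ has an \'etale cover of the form \eqref{Udef} whose marked points are all the $m^{th}$ roots of unity. So curves which exist only for very special marked points give curves for arbitrary marked points. In Section \ref{cyclo}, we construct curves with prescribed singularities for the special points. Theorems \ref{main} and \ref{enum} are proven in Section \ref{standard}, and Theorem \ref{dichotomy} is proven in Section \ref{pairs}.

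\section{Seeds}\label{seeds}

\subsection{Definitions}
Let $T=\CC^*\times\CC^*$ have coordinates $x,y$. Let $M=\ZZ^2$ be its lattice of one-parameter subgroups, with the form
\[
(a,b)\wedge(a',b')=ab'-a'b .
\]
A primitive vector $v=(a,b)\in M$ spans a ray, with toric surface $T_v=T\sqcup D_v$. The character
\[
\chi_v=x^{-b}y^{a}
\]
restricts to an isomorphism $D_v\cong\CC^*$. We write $(v,c)$ for the point of $D_v$ at which $\chi_v=c$, and we call $v$ the \emph{vector} of the point. Gluing all the $T_v$ along $T$ gives a nonsingular separated surface $\Tbar$, locally of finite type.

\begin{definition}
A \emph{seed} $\bs$ is a finite set of points $(v,c)$. Let $Y(\bs)$ be the blow-up of $\Tbar$ along $\bs$. The \emph{boundary} of $Y(\bs)$ is the union of the strict transforms of the $D_v$, and $U(\bs)$ is the complement of the boundary. The seed is \emph{admissible} if $U(\bs)$ contains no complete curve.
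\end{definition}

The surface $U(\bs)$ consists of $T$ and an affine line $E_{v,c}$ for each point of $\bs$. If $\xi$ is a character vanishing to order $1$ along $D_v$, then
\begin{equation}\label{chart}
T\cup E_{v,c}=\{\,\xi\xi'=\chi_v-c\,\}\subseteq\AA^2\times\CC^*,\qquad E_{v,c}=\{\xi=0\}.
\end{equation}
The functions $\xi,\xi'$ are coordinates on this chart, and $\omega=d\xi\wedge d\xi'/\chi_v$. Hence $\omega$ is regular and nowhere zero on $U(\bs)$. It has simple poles along the boundary.

The group $T\rtimes\GL_2(\ZZ)$ acts on $\Tbar$, and so on seeds. The action does not change the isomorphism class of $Y(\bs)$ with its boundary.

A seed is \emph{standard of type $(\ell_1,\ell_2)$} if it has $\ell_1$ points with vector $(1,0)$, has $\ell_2$ points with vector $(0,1)$, and has no other points. By \eqref{chart}, its surface is \eqref{Udef}. Standard seeds are therefore admissible.

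\subsection{Mutation}
The following operation is the elementary transformation of ruled surfaces. It appears in \cite{GP} as a symmetry of the tropical vertex and in \cite{GHK3} as the geometric form of cluster mutation. Let $[n]_+=\max(n,0)$.

\begin{lemma}\label{mutation}
Let $(v,c)$ be a point of an admissible seed $\bs$. There is a seed $\bs'$ and an isomorphism $Y(\bs)\cong Y(\bs')$ respecting the boundaries. The vectors of $\bs'$ are $-v$, in place of the chosen point, and
\[
u+[u\wedge v]_+\,v
\]
in place of each other point of $\bs$ with vector $u$.
\end{lemma}

\begin{proof}
After applying an element of $\mathrm{SL}_2(\ZZ)$, we may assume $v=(1,0)$. Then $\chi_v=y$, which extends to a morphism $\Tbar\to\PP^1$. Consider the birational map
\[
\mu(x,y)=\Big(\frac{x}{y-c},\,y\Big).
\]
Let $u=(a,b)$ be primitive. If $b\ge0$, the function $y-c$ is invertible on $T_u\setminus\{y=c\}$, and $\mu$ is an automorphism of that surface. If $b<0$, then $\mu$ is the automorphism of $T_u\setminus\{y=c\}$ which divides $x$ by the invertible function $1-c/y$, followed by the monomial map $(x,y)\mapsto(x/y,y)$. The latter sends $u$ to $(a-b,b)$. Since $u\wedge v=-b$, we find that $\mu$ is an automorphism of $\Tbar\setminus\{y=c\}$ acting on vectors by the stated rule.

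Over $\CC^*\subseteq\PP^1$, the surface $\Tbar$ is $\PP^1\times\CC^*$, with boundary $\{x=0\}\cup\{x=\infty\}$. There, $\mu$ induces an isomorphism from the blow-up at $(0,c)$ to the blow-up at $(\infty,c)$, respecting the strict transforms of the boundary.

The point $(\infty,c)$ is not in $\bs$, since otherwise the strict transform of $\{y=c\}$ would be a complete curve in $U(\bs)$. So we may take $\bs'$ to consist of $(\infty,c)$ and the images under $\mu$ of the points of $\bs$ other than $(v,c)$.
\end{proof}

We call $\bs'$ the \emph{mutation} of $\bs$ at the chosen point. It is again admissible.

\begin{definition}
An admissible seed $\bs$ \emph{dominates} $\bs'$ if $\bs'$ is obtained from $\bs$ by a sequence of mutations, elements of $T\rtimes\GL_2(\ZZ)$, and deletions of points.
\end{definition}

If $\bs$ dominates $\bs'$, then $Y(\bs)$ is obtained from $Y(\bs')$ by successively blowing up boundary points. The two boundaries are thereby identified, and there is an open inclusion
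\[
U(\bs')\subseteq U(\bs).
\]
In particular, $\bs'$ is admissible.

\subsection{Isogenies}
For $m>0$, let
\[
V_m=\{\,xx'=y^m-1,\ \ yy'=x^m-1\,\}
\]
be the surface of the standard seed of type $(m,m)$ whose marked points are the $m^{th}$ roots of unity. The next result is a geometric version of the change of lattice used for scattering diagrams in \cite[Appendix C.3]{GHKK} and \cite{MS}.

\begin{lemma}\label{isogeny}
Let $\bs$ consist of two points with vectors satisfying $v_1\wedge v_2=m>0$. After a translation, both points have $c=1$. The isogeny of $T$ sending $(1,0)$ to $v_1$ and $(0,1)$ to $v_2$ then extends to a finite \'etale map
\[
\psi:V_m\longrightarrow U(\bs),
\]
and $\psi^{-1}(E_{v_1,1})=\{x=0\}$.
\end{lemma}

\begin{proof}
The translation exists because $(\chi_{v_1},\chi_{v_2}):T\to\CC^*\times\CC^*$ is surjective. The isogeny pulls back $\chi_{v_1}$ to $y^m$. It pulls back a character vanishing to order $1$ along $D_{v_1}$ to $xy^j$ for some $j$. So it extends to the finite \'etale map
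\[
T_{(1,0)}\longrightarrow T_{v_1},\qquad (x,y)\longmapsto(xy^j,y^m).
\]
The preimage of the point $(v_1,1)$ consists of the $m$ points with $x=0$ and $y^m=1$. Since blowing up commutes with \'etale base change, we obtain the required map over the chart $T\cup E_{v_1,1}$. The other chart is treated in the same way.
\end{proof}

\subsection{Endpoints}\label{ends}
Let $\bs$ be admissible, and let $f:\AA^1\to U(\bs)$ be nonconstant. Then $f$ extends to a map $\PP^1\to Y(\bs)$. Indeed, if the image meets $T$, the orders of $x$ and $y$ at $\infty$ form a non-negative multiple of a primitive vector $v$. The map then extends over $\infty$ to $T_v$, and lifts to the blow-up. Otherwise the image lies in an exceptional curve of $Y(\bs)$, which is complete.

By admissibility, $f(\infty)$ lies on the boundary. Hence $f$ is finite, and its image is an $\AA^1$-curve $C$. We call $f(\infty)$ the \emph{endpoint} of $C$. The intersection number of the closure $\overline C$ with the boundary is the \emph{contact order} of $C$.

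\begin{lemma}\label{transport}
Let $\bs$ dominate $\bs'$, and let $C$ be an $\AA^1$-curve in $U(\bs')$. Then $C$ is an $\AA^1$-curve in $U(\bs)$ with the same endpoint.

If $C$ has contact order $1$ in $Y(\bs')$, it has contact order $1$ in $Y(\bs)$. In that case, its intersection numbers with the exceptional curves and boundary components of $Y(\bs)$ depend only on the corresponding numbers for $Y(\bs')$ and on the operations performed on the vectors.
\end{lemma}

\begin{proof}
The normalization $\AA^1\to U(\bs)$ is finite, so $C$ is closed in $U(\bs)$. Its endpoint in $Y(\bs)$ lies over its endpoint in $Y(\bs')$. The first claim follows.

Suppose the contact order is $1$, and undo the operations one at a time. A restored point cannot be the endpoint of $C$, since the strict transform of $\overline C$ would then miss the boundary. So the new exceptional curve is disjoint from $\overline C$, and the other intersection numbers are unchanged.

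A mutation with vector $v$ identifies all boundary components and all exceptional curves but one. The remaining exceptional curve is replaced by the other component of its fiber of $\chi_v$. That fiber is linearly equivalent to the divisor of zeros of $\chi_v$, which is a combination of boundary components and exceptional curves with coefficients determined by the vectors.
\end{proof}

\section{Rigid open subsets}\label{rigid}

\subsection{The surfaces $W_m$}
Let $\bw_m$ be the seed with the two points $((1,0),1)$ and $((1,m),1)$, and let
\[
W_m=U(\bw_m).
\]
By Lemma \ref{isogeny}, there is a finite \'etale map
\begin{equation}\label{psi}
\psi:V_m\longrightarrow W_m,\qquad \psi(x,y)=(xy,\,y^m).
\end{equation}

We will find the surfaces $W_m$ inside a single surface by iterating one mutation. Define a bijection of $M$ by
\[
\Phi(a,b)=\big(a+[b]_+,\ -2a-|b|\big).
\]

\begin{lemma}\label{step}
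Suppose an admissible seed has two chosen points with vectors $(1,0)$ and $(-1,2)$. Mutate at the first, and then apply
\[
L(a,b)=(a+b,\,-2a-b)\in\mathrm{SL}_2(\ZZ).
\]
The vectors of the two chosen points are exchanged, and every other vector $u$ is replaced by $\Phi(u)$.
\end{lemma}

\begin{proof}
The mutated point acquires the vector $L(-1,0)=(-1,2)$. Any other vector $(a,b)$ becomes $L(a+[-b]_+,b)=\Phi(a,b)$. Finally, $\Phi(-1,2)=(1,0)$.
\end{proof}

\begin{proposition}\label{contains}
A standard seed with $\ell_1\ell_2\ge5$ dominates $\bw_m$ for every even $m>0$.
\end{proposition}

\begin{proof}
We record only the vectors, with exponents for repetitions. After deleting points and possibly exchanging the axes, the type is $(1,5)$ or $(2,3)$.

For type $(1,5)$, mutate at two of the points with vector $(0,1)$, and then at the point which originally had vector $(1,0)$:
\[
(1,0),\ (0,1)^5\ \longrightarrow\ (1,2),\ (0,1)^3,\ (0,-1)^2\ \longrightarrow\ (-1,-2),\ (0,1)^3,\ (1,1)^2 .
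\]
Deleting $(-1,-2)$ and applying $(a,b)\mapsto(a,b-a)$ gives a standard seed of type $(2,3)$.

For type $(2,3)$, mutate at one point with vector $(0,1)$, and then at both points which originally had vector $(1,0)$:
\[
(1,0)^2,\ (0,1)^3\ \longrightarrow\ (1,1)^2,\ (0,1)^2,\ (0,-1)\ \longrightarrow\ (-1,-1)^2,\ (0,1)^2,\ (2,1).
\]
Deleting $(-1,-1)^2$ and applying $(a,b)\mapsto(b-a,a)$ leaves
\begin{equation}\label{triple}
(1,0),\ (-1,2),\ (1,0).
\end{equation}

Now apply Lemma \ref{step} repeatedly to the first two points of \eqref{triple}. For $n\ge0$,
\[
\Phi(1,-2n)=(1,-2n-2).
\]
After $m/2$ steps, the vectors are $(1,0)$, $(-1,2)$ and $(1,-m)$. Delete $(-1,2)$, change the sign of the second coordinate, and translate as in Lemma \ref{isogeny}. The result is $\bw_m$.
\end{proof}

\subsection{\'Etale maps}

\begin{definition}
An admissible seed is \emph{wild} if it dominates a seed having two vectors with $|v_1\wedge v_2|\ge3$. Otherwise it is \emph{tame}.
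\end{definition}

\begin{theorem}\label{etale}
If $\bs$ is wild, there is an \'etale morphism $V_m\to U(\bs)$ for every $m$.
\end{theorem}

\begin{proof}
By Lemma \ref{isogeny}, there is an \'etale map $V_n\to U(\bs)$ for some $n\ge3$. Proposition \ref{contains} applies to the seed of $V_n$. We take the composition
\[
V_m\subseteq V_{2m}\longrightarrow W_{2m}\subseteq V_n\longrightarrow U(\bs).\qedhere
\]
\end{proof}

Composing a finite \'etale cover with an open inclusion is a known way of producing non-proper \'etale maps. It gives an \'etale endomorphism of degree $3$ of the complement of a nonsingular plane cubic, see \cite[Example 2.2.2]{Mi} and also \cite{DP}.

\section{Cyclotomic curves}\label{cyclo}

\subsection{Germs}
Given parameterizations \eqref{germ}, the \emph{Puiseux roots} of the germ are the series $\phi_i(\zeta x^{1/e_i})$ with $\zeta^{e_i}=1$.

\begin{lemma}\label{toptype}
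Every reduced plane curve germ is topologically equivalent to an abelian germ.
\end{lemma}

\begin{proof}
Choose injective parameterizations $(z^{e_i},\phi_i(z))$ by complex power series. The orders of the pairwise differences of the Puiseux roots determine the characteristic exponents of the branches and their intersection numbers. Hence they determine the topological type \cite{Wa}. These orders do not change if the $\phi_i$ are truncated in high degree.

Prescribing the orders requires certain linear forms in the coefficients of the $\phi_i$ to vanish, and finitely many others not to vanish. The forms are defined over the infinite field $\Qab$. Since there is a solution over $\CC$, there is a solution over $\Qab$.
\end{proof}

\subsection{Interpolation}
Let $\cO\subseteq\Qab$ be the ring generated by the roots of unity. We call $g\in\CC[z]$ \emph{cyclotomic} if $g(0)=1$ and all roots of $g$ are simple and are roots of unity. Such a polynomial has coefficients in $\cO$.

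The expansion of a power series as a product of factors $1-\gamma z^r$ is classical, and is used in \cite[Section 5.6]{GPS} to treat arbitrary commutators. We need a variant in which the product is cyclotomic.

\begin{lemma}\label{interp}
Let $G\in1+z\,\cO[z]$ and $n\ge1$. For every sufficiently large $B$, there is a monic cyclotomic polynomial $g$ of degree $B$ such that
\[
g\equiv G \mod z^n
\]
and no prime greater than $B$ divides the order of a root of $g$.
\end{lemma}

\begin{proof}
We first show that every $\gamma\in\cO$ is a sum of distinct roots of unity avoiding a given finite set $F$ of roots of unity. Write $\gamma=\eta_1+\cdots+\eta_s$, where the $\eta_i$ are roots of unity. Choose distinct odd primes $p_1,\ldots,p_s$ which do not divide the order of any $\eta_j$ or of any element of $F$. Then
\[
\gamma=\sum_{i=1}^s\ \sum_{\zeta^{p_i}=1,\ \zeta\ne1}(-\eta_i\zeta).
\]
The order of $-\eta_i\zeta$ is divisible by $p_i$ and by no other $p_j$. So the summands are distinct and lie outside $F$.

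Next we construct cyclotomic polynomials $g_r\equiv G \bmod z^r$, starting from $g_1=1$. Given $g_r$, we have
\[
G/g_r\equiv1-\gamma z^r \mod z^{r+1}
\]
for some $\gamma\in\cO$. Write $\gamma=\sum_j\zeta_j$ with distinct roots of unity $\zeta_j$, none equal to $\theta^{-r}$ for a root $\theta$ of $g_r$. Then
\[
g_{r+1}=g_r\cdot\prod_j(1-\zeta_jz^r)
\]
has simple roots and satisfies the next congruence.

It remains to adjust the degree $d$ and the leading coefficient $\lambda$ of $g_n$. Note that $\lambda$ is a root of unity. By Bertrand's postulate, there are two primes in $(B/4,B]$ for large $B$. Their product exceeds $B$, so one of them, say $p$, does not divide $B-d$. For large $B$, it also does not divide the order of $\lambda$ or of any root of $g_n$. Let $\zeta$ have order $p$, and set
\[
g=g_n\cdot\big(1-\zeta z^n\big)\big(1-(\lambda\zeta)^{-1}z^{B-d-n}\big).
\]
For $B\ge d+2n$, the polynomial $g$ is monic of degree $B$ and is congruent to $G$ modulo $z^n$.

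The roots of the two new factors have order divisible by $p$, so they are not roots of $g_n$. A common root $\theta$ of the two factors would satisfy $\theta^{B-d}=\lambda$, and would then have order prime to $p$. Hence $g$ is cyclotomic. The orders of the new roots divide $np$ or the product of $(B-d-n)p$ with the order of $\lambda$. The last assertion follows for large $B$.
\end{proof}

\subsection{Construction}
Let $e\ge1$. Let $g$ be a cyclotomic polynomial with $g\equiv1\bmod z^e$ whose roots are $m^{th}$ roots of unity. Then
\begin{equation}\label{curve}
f(z)=\big(z^e,\,g(z)\big)
\end{equation}
defines a morphism $f:\AA^1\to V_m$. Indeed, $z^e$ divides $g^m-1$, and $g$ divides $z^{em}-1$ because its roots are simple.

The map $f$ is an immersion away from $z=0$. Near $f(0)$, the chart \eqref{chart} provides the coordinates
\[
\xi=x,\qquad \xi'=\frac{y-1}{x}.
\]
In these coordinates,
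\begin{equation}\label{local}
f(z)=\Big(z^e,\ \frac{g(z)-1}{z^e}\Big).
\end{equation}
Lemma \ref{interp} allows us to prescribe the second entry to any order.

\begin{proposition}\label{onW}
Let $\Gamma$ be an abelian germ with $r$ branches. For some even $m$, there are distinct $\AA^1$-curves $C_1,\ldots,C_r\subseteq W_m$ with a common endpoint, whose union has a germ analytically isomorphic to $\Gamma$.

If $r=1$, the curve $C_1$ can be chosen to have contact order $1$. Its normalization lifts to $V_m$ and is an immersion outside one point.
\end{proposition}

\begin{proof}
Rescale the second coordinate in \eqref{germ} so that all $\phi_i$ lie in $z\,\cO[z]$. An equation of $\Gamma$ in coordinates $\xi,\xi'$ is
\[
\prod_{i=1}^r\ \prod_{\zeta^{e_i}=1}\big(\xi'-\phi_i(\zeta\xi^{1/e_i})\big)=0 .
\]
Changing the $\phi_i$ in high order changes the equation only in high order. Isolated hypersurface singularities are finitely determined \cite[Section I.2.2]{GLS}. So there is an $n_0$ such that any change of the $\phi_i$ by multiples of $z^{n_0}$ gives a germ isomorphic to $\Gamma$. The new equation is again reduced, so the new parameterizations are injective near $0$ and have distinct images.

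For all large $B_i$, Lemma \ref{interp} provides monic cyclotomic polynomials $g_i$ of degree $B_i$ with
\[
g_i\equiv1+z^{e_i}\phi_i \mod z^{e_i+n_0}.
\]
Let $m$ be the least common multiple of $2$ and the orders of all their roots. Let $f_i:\AA^1\to V_m$ be the maps \eqref{curve}. By \eqref{local}, the points $f_i(0)$ coincide, and the germs of the $f_i$ at $0$ together parameterize a copy of $\Gamma$.

Now compose with the \'etale map \eqref{psi},
\[
\psi f_i(z)=\big(z^{e_i}g_i(z),\ g_i(z)^m\big).
\]
The seed $\bw_m$ is admissible by Proposition \ref{contains}. By Section \ref{ends}, each $\psi f_i$ is finite, and its image is an $\AA^1$-curve $C_i$. By Lemma \ref{isogeny}, $z=0$ is the only point which $\psi f_i$ sends to $E_{(1,0),1}$. So no further branch passes through the common point $\psi f_i(0)$, and the germ of $\bigcup_iC_i$ there is isomorphic to $\Gamma$. It also follows that the $C_i$ are distinct and that $\psi f_i$ is the normalization of $C_i$.

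The orders of the two coordinates of $\psi f_i$ at $\infty$ form the vector
\[
-(e_i+B_i,\ mB_i).
\]
Let $v_i$ be the primitive vector in this direction. Both coordinates are monic, so the endpoint of $C_i$ is $(v_i,1)$. The contact order is $\gcd(e_i+B_i,mB_i)$. If we take $B_i=Be_i$ for a single large $B$, all the endpoints agree.

If $r=1$, we instead choose a large $B_1$ for which $e_1+B_1$ is prime. No prime greater than $B_1$ divides $mB_1$, so the contact order is $1$.
\end{proof}

\section{The standard commutator}\label{standard}

\subsection{Adjunction}
Let $\bs$ be an admissible seed with vectors $v_1,\ldots,v_s$, and let $C\subseteq U(\bs)$ be an $\AA^1$-curve. If $C$ does not meet $T$, it is one of the lines $E_{v,c}$ and is nonsingular. Suppose $C$ meets $T$. Let $p_i\ge0$ be the intersection numbers of $\overline C$ with the exceptional curves, let $k$ be the contact order, and let $v_\out$ be the vector of the endpoint. Every character has as many zeros as poles on $\overline C$, so
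\[
p_1v_1+\cdots+p_sv_s+kv_\out=0 .
\]
Let $\Delta$ be the convex polygon, possibly degenerate, obtained by placing these summands end to end in counterclockwise order.

\begin{lemma}\label{adjunction}
If $2\area(\Delta)\le\sum_ip_i^2$, then $C$ is nonsingular.
\end{lemma}

\begin{proof}
Choose a nonsingular complete toric surface whose rays include the $v_i$ and $v_\out$. The Newton polygon of $C\cap T$ is a rotation of $\Delta$, so the closure of $C\cap T$ has self-intersection $2\area(\Delta)$. After blowing up $\bs$, we have
\[
\overline C^{\,2}=2\area(\Delta)-\sum_ip_i^2\le0,\qquad K\cdot\overline C=-k<0 .
\]
By the adjunction formula, $\overline C$ has arithmetic genus $0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\bs$ be the standard seed of $U$. For an $\AA^1$-curve meeting $T$, the polygon $\Delta$ is a right triangle. Its legs $A$ and $B$ are the sums of the $p_i$ over the points on the two axes. If $\ell_1\ell_2\le4$, then
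\[
\sum_ip_i^2\ \ge\ \frac{A^2}{\ell_1}+\frac{B^2}{\ell_2}\ \ge\ \frac{2AB}{\sqrt{\ell_1\ell_2}}\ \ge\ AB=2\area(\Delta).
\]
Lemma \ref{adjunction} gives part (i).

Let $\ell_1\ell_2\ge5$. Take the curves $C_1,\ldots,C_r\subseteq W_m$ of Proposition \ref{onW}. By Proposition \ref{contains} and Lemma \ref{transport}, they are $\AA^1$-curves in $U$ with a common endpoint. Their union has a singularity isomorphic to $\Gamma$.

We must locate the endpoint. By \eqref{Udef}, the $\AA^1$-curves on which $x$ or $y$ is constant are the two components of each of the fibers $\{y=c_i\}$ and $\{x=d_j\}$. These curves are nonsingular. Their endpoints are pairwise distinct and have vectors $\pm(1,0)$ and $\pm(0,1)$. On every other $\AA^1$-curve, $x$ and $y$ are nonconstant polynomials, and the vector of the endpoint is strictly negative in both coordinates. Since $\bigcup_iC_i$ is singular, the common endpoint has vector $(-a,-b)$ with $a,b>0$.

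The surface $X^o$ of Section \ref{virtual} is the open subset of $Y(\bs)$ obtained by keeping only the boundary components with vectors $(1,0)$, $(0,1)$ and $(-a,-b)$. The complete curves $\overline C_i\subseteq X^o$ miss the first two components. They meet $D_\out$ at one common point, with contact orders $k_i$. Let $k=\sum_ik_i$, and let $\bP$ record the intersection numbers of $\sum_i\overline C_i$ with the exceptional curves. Then $|\bP_1|=ak$ and $|\bP_2|=bk$.

If $r=1$, the normalization of $\overline C_1$ is a point of $\Mbar[\bP]$. If $r\ge2$, attach a $\PP^1$-bundle to $X^o$ along $D_\out$. Map a further rational curve to the fiber over the endpoint by a polynomial with $r$ distinct zeros of orders $k_1,\ldots,k_r$. Gluing these zeros to the normalizations of the $\overline C_i$ gives a genus $0$ stable relative map with a single contact point of order $k$. Its image in $X^o$ is $\bigcup_i\overline C_i$. Part (ii) is proven.

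If $r=1$, we choose $C_1\subseteq W_m$ of contact order $1$. The operations on vectors in the proof of Proposition \ref{contains} do not depend on the marked points. Part (iii) now follows from Lemma \ref{transport}. \qed

\subsection{Multiplicities}
The following facts are standard. We include the arguments to make the meaning of the count precise.

\begin{lemma}\label{length}
Let $k=1$. Then $\Mbar[\bP]$ is a finite scheme of length $N[\bP]$. Its points are the normalizations of the closures of the $\AA^1$-curves in the class determined by $\bP$.
\end{lemma}

\begin{proof}
Consider a map in $\Mbar[\bP]$, projected to $X^o$. The three boundary curves of $X^o$ are not complete, so they contain no component of the image. The class has intersection number $0$ with the first two, so the image misses them. Since $U$ is affine, every nonconstant component meets $D_\out$. As $k=1$, there is only one such component, and it maps birationally to its image. Stability excludes contracted components and bubbles over $D_\out$. So the map is the normalization of its image, and has no automorphisms.

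If $\Mbar[\bP]$ were not finite, we would obtain a nonsingular curve $S$ and a dominant map
\[
F:S\times\PP^1\longrightarrow X^o
\]
meeting the boundary only along $S\times\{\infty\}$. The nonzero form $F^*\omega$ would have at most a simple pole there. Contracting with a local vector field on $S$ would give a nonzero section of $\Omega_{\PP^1}(\infty)$ on a general fiber, which is impossible.

The dimension of $\Mbar[\bP]$ therefore equals its virtual dimension. Hence the virtual class is the fundamental cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{enum}]
Let $k=1$, and let $f:\PP^1\to X^o$ be a point of $\Mbar[\bP]$. Since $f$ is transverse to $D_\out$, the relative condition is vacuous near $f$. The tangent space of $\Mbar[\bP]$ at $f$ is $H^0(N_f)$, where
\[
N_f=\operatorname{coker}\big(df:T_{\PP^1}\longrightarrow f^*T_{X^o}\big)
\]
has degree $-1$.

If $\ell_1\ell_2\le4$, then $f$ is an embedding by Theorem \ref{main}. So $N_f\cong\cO_{\PP^1}(-1)$ and the moduli space is reduced.

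If $\ell_1\ell_2\ge5$, apply Theorem \ref{main}(iii) to the germ $(z^{n+1},z^{n+2})$. The differential $df$ vanishes to order $n$ at one point, so $N_f$ has a torsion subsheaf of length $n$. The tangent space has dimension at least $n$, and the local ring has length at least $n+1$. In both cases, we conclude by Lemma \ref{length}.
\end{proof}

The exact contribution of our curves can be obtained from the literature. Consider an $\AA^1$-curve in a rational surface with an anticanonical curve $D$, and suppose its closure and $D$ are both nonsingular at the contact point. By \cite[Section 1.3]{CGKT2} and \cite{FGS}, its contribution is the Euler number of its compactified Jacobian. By \cite{Be}, that number is a product of local factors over the singular branches. The curve of Theorem \ref{main}(iii) has only one singular branch. For $\Gamma=(z^p,z^q)$ with $p,q>1$ coprime, it therefore contributes
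\[
\frac1{p+q}\binom{p+q}{p}
\]
to $N[\bP]$, for every position of the marked points.

\section{Looijenga pairs}\label{pairs}

\subsection{Tame seeds}
Surfaces defined by seeds are classified from several points of view by Mandel \cite{Ma}. We derive directly the statement which we need.

\begin{proposition}\label{tame}
For an admissible seed $\bs$, the following are equivalent.
\begin{enumerate}
\item[(a)] The seed is tame.
\item[(b)] After mutations and an element of $\GL_2(\ZZ)$, either all vectors of $\bs$ lie on one line, or they form a sublist of
\begin{equation}\label{list}
(1,0),\ (-1,2),\ (0,-1)^4 .
\end{equation}
\item[(c)] Every $\AA^1$-curve in $U(\bs)$ is nonsingular.
\end{enumerate}
If $\bs$ is wild, every irreducible abelian germ is isomorphic to a branch of an $\AA^1$-curve in $U(\bs)$.
\end{proposition}

\begin{proof}
Let $\bs$ be wild, and let $\Gamma$ be an irreducible abelian germ. By Proposition \ref{onW}, some map $\AA^1\to V_m$ parameterizes $\Gamma$ near $0$. Compose it with the \'etale map $V_m\to U(\bs)$ of Theorem \ref{etale}. By Section \ref{ends}, the image is an $\AA^1$-curve, and it has a branch isomorphic to $\Gamma$. The last assertion is proven, and it shows that (c) implies (a).

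Assume (a). Suppose first that some sequence of mutations produces two vectors with $|v_1\wedge v_2|=2$. Since both are primitive, we can take them to be $(1,0)$ and $(-1,2)$. Let $u$ be the vector of any other point. By Lemma \ref{step} and tameness, the products of $\Phi^n(u)$ with $(1,0)$ and $(-1,2)$ are bounded for $n\ge0$. As $\Phi$ is injective, the orbit of $u$ is periodic.

The map $\Phi$ increases the first coordinate by $[b]_+$, so $b\le0$ throughout the orbit. There, $\Phi(a,b)=(a,b-2a)$, so $a=0$. We conclude $u=(0,-1)$. There are at most four such points. Otherwise $\bs$ would dominate a standard seed of type $(1,5)$, and hence $\bw_4$.

Suppose next that $|v_i\wedge v_j|\le1$ for all pairs of vectors after every sequence of mutations. Attach to a seed the quiver with $[v_i\wedge v_j]_+$ arrows from $i$ to $j$. The rule of Lemma \ref{mutation} induces the usual mutation of quivers. By the finite type classification \cite[Theorem 1.8]{FZ}, a quiver whose mutation class has no multiple arrows is mutation equivalent to an orientation of a disjoint union of Dynkin diagrams. By further mutations at sinks and sources, we may assume every vertex is a sink or a source.

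Two vertices are adjacent exactly when their vectors are not parallel. So the underlying forest is a complete multipartite graph, and is therefore edgeless or a star. In the first case, all vectors lie on one line. In the second case, the vectors of the leaves are equal, and there are at most three of them. After a change of basis, the center is $(1,0)$ and the leaves are $(0,-1)$. So (a) implies (b).

Assume (b). We apply Lemma \ref{adjunction}. If all vectors lie on one line, $\Delta$ has area $0$. For the list \eqref{list}, let $\alpha$ and $\beta$ be the numbers $p_i$ for $(1,0)$ and $(-1,2)$, and let $\gamma$ be the sum of the others. Absent points contribute $0$. Then
\[
\sum_ip_i^2\ge\alpha^2+\beta^2+\gamma^2/4 .
\]
According to the position of $v_\out$ in the cyclic order, $2\area(\Delta)$ is one of
\[
2\alpha\beta+\beta\gamma-\alpha\gamma,\qquad
2\alpha\beta-\beta\gamma+\alpha\gamma,\qquad
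-2\alpha\beta+\beta\gamma+\alpha\gamma .
\]
Subtracting these from $\alpha^2+\beta^2+\gamma^2/4$ leaves, respectively,
\[
(\alpha-\beta+\gamma/2)^2,\qquad(\alpha-\beta-\gamma/2)^2,\qquad(\alpha+\beta-\gamma/2)^2 .
\]
So (b) implies (c).
\end{proof}

\subsection{Proof of Theorem \ref{dichotomy}}
By \cite[Proposition 1.3]{GHK1}, after blowing up nodes of $D$, any Looijenga pair is obtained from a toric pair by successively blowing up nonsingular points of the boundary. Blowing up nodes does not change the interior. If one center were infinitely near to another, the interior would contain a complete $(-2)$-curve. So the centers are distinct points of the toric boundary, and
\[
Y\setminus D\cong U(\bs)
\]
for an admissible seed $\bs$. The theorem follows from Proposition \ref{tame}. \qed

\subsection{Examples}

\begin{example}\label{explicit}
Let $(\ell_1,\ell_2)=(2,5)$, with arbitrary marked points. Choose $\lambda$ satisfying $\lambda^5d_1\cdots d_5=c_1^4c_2$, and put
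\[
h=\lambda(1-z^5),\qquad
y=c_1\prod_{j=1}^5\Big(z^2+\frac{d_j}{c_1}\,h\Big),\qquad
x=\frac{z^2(y-c_1)}{h}.
\]
At the roots of $h$, we have $y=c_1z^{10}=c_1$. So $x$ is a polynomial of degree $22$, while $y$ has degree $25$.

Since $y\equiv c_2\bmod z^2$, the polynomial $x$ divides $(y-c_1)(y-c_2)$. The identity
\[
h\,(x-d_j)=z^2y-(c_1z^2+d_jh)
\]
shows that the $j^{th}$ factor of $y$ divides $x-d_j$. We thus have a map $\AA^1\to U$, with $k=1$ and
\[
\bP=(20+2,\ 5+5+5+5+5).
\]

Near $z=0$, the functions $x$ and $(y-c_2)/x$ are local coordinates on $U$. The polynomial $x$ has order $2$ and has no odd term below $z^7$. The lowest odd term of $y$ is $-5c_2z^5$. So the lowest odd term of $(y-c_2)/x$ has degree $3$, and the curve has an ordinary cusp. The invariant $N[\bP]$ exceeds the number of curves for every choice of the seven points.
\end{example}

\begin{example}
Let $D\subseteq\PP^2$ be an irreducible nodal cubic, and write $\PP^2\setminus D\cong U(\bs)$. A small loop around $E_{v,c}$ has class $v\in M=H_1(T,\ZZ)$. So $H_1(U(\bs),\ZZ)$ is the quotient of $M$ by the vectors of $\bs$. Since
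\[
H_1(\PP^2\setminus D,\ZZ)=\ZZ/3,
\]
the vectors generate a sublattice of index $3$. Their products are divisible by $3$ and are not all zero, so $\bs$ is wild. Every topological type of branch therefore occurs, away from $D$, on a rational plane curve which meets $D$ in a single place. Curves meeting $D$ in a single place are the ones used by McDuff and Siegel \cite{MS} to obstruct symplectic embeddings.
\end{example}

\begin{example}
Theorem 5.4 of \cite{GPS} also covers seeds with $\ell_1$ points of vector $v_1$ and $\ell_2$ points of vector $v_2$, for any $m=|v_1\wedge v_2|>0$. Such a seed is admissible, since its surface maps to an affine toric surface with affine fibers. It is wild exactly when
\[
m^2\ell_1\ell_2\ge5 .
\]
For $m=1$, this follows from Theorem \ref{main} and Proposition \ref{tame}. For $m\ge3$, it holds by definition. For $m=2$, after a change of basis, the vectors either form a sublist of \eqref{list} or contain the triple \eqref{triple}.
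\end{example}

\end{document}
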